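# A short proof of the Landesman–Lazer theorem for periodic parabolic problems on $\mathbb R^N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ćwiszewski and Łukasiak proved that the resonant equation $u_t=\Delta u+V(x)u+f(t,x,u)$ on $\mathbb R^N$ has a time-periodic solution under Landesman–Lazer conditions. Their proof computes a fixed point index for a noncompact Poincaré map. We prove the theorem, under weaker hypotheses, by one application of Schaefer's fixed point theorem. The unboundedness of the domain is handled by the fact that an $L^q$ function exceeds a positive level only on a set of finite measure.

## 1. The theorem and its background

Let $N\ge1$, $T>0$, $\mathbb T=\mathbb R/T\mathbb Z$ and $Q=\mathbb T\times\mathbb R^N$. Function spaces are over $\mathbb R^N$ unless indicated otherwise. We seek real solutions of

$$u_t=\Delta u+V(x)u+f(t,x,u)\qquad\text{on }Q. \tag{1}$$

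In the hypotheses below, $M,\tilde K\in L^2$ and $K,L\in L^q$ are nonnegative, $1\le q<\infty$, and $0<\theta<1$.

**(V)** $V=V_0-V_\infty$, where $V_0\in L^p$ with $1\le p<\infty$ and $p>N/2$, and $V_\infty\in L^\infty$ with $V_\infty\ge 2a$ for a constant $a>0$.

**(F1)** $f:Q\times\mathbb R\to\mathbb R$ is measurable in $(t,x)$ and continuous in $u$. For some constant $B$,
$$|f(t,x,u)|\le B,\qquad |f(t,x,u)|\le M(x)+L(x)|u|.$$

**(F2)** $|f(t,x,u)-f(s,x,v)|\le(\tilde K(x)+K(x)|u|)\,|t-s|^\theta+L(x)|u-v|$.

Put
$$A=-\Delta-V,\qquad D=\{u\in H^1:Au\in L^2\},\qquad \mathcal N=\{u\in H^1:Au=0\},$$
and give $D$ the graph norm. The two Landesman–Lazer conditions are the cases $\sigma=1$ and $\sigma=-1$ of the following.

**(LL)** There is $\sigma\in\{1,-1\}$ such that, for all $\phi\in\mathcal N\setminus\{0\}$,
$$J(\phi):=\int_0^T\Big(\int_{\{\phi>0\}}\phi\,\liminf_{s\to+\infty}\sigma f(t,x,s)\,dx+\int_{\{\phi<0\}}\phi\,\limsup_{s\to-\infty}\sigma f(t,x,s)\,dx\Big)dt>0 .$$

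These integrals converge absolutely by Lemma 2 below.

**Theorem.** *Assume (V), (F1) and (LL).*

*(a) Equation (1) has a solution in $W:=H^1(\mathbb T;L^2)\cap L^2(\mathbb T;D)$.*

*(b) If (F2) also holds, every solution in $W$ belongs to $C(\mathbb T;D)\cap C^1(\mathbb T;L^2)$.*

*If $p\ge2$, then $D=H^2$ with equivalent norms.*

### Previous results

Conditions of type (LL) go back to Landesman and Lazer [10], and Hess [7] gave a short proof of their elliptic theorem. For periodic parabolic problems on bounded domains, see Brezis and Nirenberg [1], Šťastnová and Fučík [13], and Kokocki [9].

On $\mathbb R^N$, Ćwiszewski and Łukasiak [4, Theorem 1.1] obtain a solution in $C(\mathbb T;H^2)\cap C^1(\mathbb T;L^2)$. They assume (V) with $p\ge N$, (F2), (LL), and that $f$ is continuous and bounded with $|f(t,x,0)|\le M(x)$. These assumptions imply (F1), so the Theorem contains their result. Two conventions are implicit in their statement: the absolute value in the bound on $f(t,x,0)$, and $p\ge2$ when $N=1$. Section 5 shows that neither can be dropped.

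The proof in [4] is the only one I know. It studies the Poincaré map, which is not compact. It uses tail estimates in the style of Wang [14], measures of noncompactness, the fixed point index for ultimately compact maps, a resonant averaging formula for that index, and continuation. Later work of Ćwiszewski and Kokocki [2, 3] treats autonomous problems with more general potentials by the Conley index. In [3], bounded nonlinearities without an $L^2$ majorant are handled by Feynman–Kac estimates.

### What is new

The main contribution is a proof that needs none of this machinery. We work with periodic functions of $(t,x)$ rather than initial values. There the one-line inequality (4) makes the nonlinear term both compact and sublinear. The rest is a classical scheme: the fixed point operator is of the type used by Mawhin [11], and the normalisation argument is the usual one for resonance problems (compare [7] and [4, Section 5]).

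The proof also gives more. Existence requires no Lipschitz or Hölder condition, $p\ge N$ is relaxed to $p>N/2$ with $p\ge1$, and $q$ is any finite exponent. The index formula of [4] is a separate result, which we neither use nor reprove.

We use the Sobolev and Rellich theorems, the Lax–Milgram lemma, the Fredholm alternative and the spectral theorem. The only nonlinear tool is the following corollary of Schauder's theorem.

**Schaefer's theorem** ([12]; [5, Theorem 11.3]). *Let $\Phi$ be a continuous map of a Banach space into itself that sends bounded sets to relatively compact sets. If the set of all solutions of $u=\lambda\Phi(u)$, $0<\lambda\le1$, is bounded, then $\Phi$ has a fixed point.*

## 2. The linear problem

The first lemma is standard. We include its proof for completeness.

**Lemma 1.** *The operator $A$ with domain $D$ is self-adjoint and bounded below in $L^2$, and $\dim\mathcal N<\infty$. If $P$ is the $L^2$-orthogonal projection onto $\mathcal N$, then $A-\sigma P:D\to L^2$ is an isomorphism. The inclusion $D\subset H^1$ is continuous, and $D=H^2$ with equivalent norms if $p\ge2$.*

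*Proof.* Let $(X,Y)=(H^1,H^{-1})$. If $p\ge2$, allow also $(X,Y)=(H^2,L^2)$. The Hölder and Sobolev inequalities give
$$\|wu\|_Y\le C\|w\|_{L^p}\|u\|_X. \tag{2}$$
Multiplication by $w\in C_c$ is compact from $X$ to $Y$ by Rellich's theorem. By (2) and density, so is multiplication by $V_0$. The map $-\Delta+V_\infty:X\to Y$ is an isomorphism, by Lax–Milgram and because $u,\Delta u\in L^2$ implies $u\in H^2$. Hence $A:X\to Y$ is Fredholm of index zero, and $\dim\mathcal N<\infty$.

If $Au=\sigma Pu$, pairing with $Pu$ gives $Pu=0$. Then $u\in\mathcal N$, so $u=Pu=0$. Thus $A-\sigma P:X\to Y$ is injective, and hence an isomorphism.

Its inverse maps $L^2$ onto $D$, which proves the claims about $D$. On $L^2$ this inverse is bounded, symmetric and injective, so $A-\sigma P$ and $A$ are self-adjoint. Finally, write $V_0$ as a bounded function plus a function that is small in $L^p$. Then (2) shows that $A$ is bounded below. ∎

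**Lemma 2.** *$\mathcal N\subset L^1$.*

*Proof.* Put $b=(V_0-a)^+$, so that $V\le b-a$. We have $b\le|V_0|$ and $b\le a^{1-p}|V_0|^p\in L^1$.

Let $\phi\in\mathcal N$. As in Kato's inequality [8], test $A\phi=0$ with a smoothed sign, $\psi=\tanh(k\phi)\in H^1$, where $k>0$. Since $0\le\phi\psi\le|\phi|$,
$$0\le\int\nabla\phi\cdot\nabla\psi=\int V\phi\psi\le\int b|\phi|-a\int\phi\psi .$$
Let $k\to\infty$. Monotone convergence gives $a\int|\phi|\le\int b|\phi|\le\int b+\int|V_0|\phi^2$, which is finite by (2). ∎

Write $H=L^2(Q)$, with inner product $(\cdot,\cdot)$. Regard $\mathcal N$ as a space of time-independent functions in $W$, and let $\Pi$ be the orthogonal projection of $H$ onto $\mathcal N$. Put $\mathcal L=\partial_t+A:W\to H$. By periodicity and the symmetry of $A$,
$$\mathcal L\phi=0,\qquad(\mathcal Lu,\phi)=0\qquad(\phi\in\mathcal N,\ u\in W). \tag{3}$$

**Lemma 3.** *The operator $\mathcal L-\sigma\Pi$ has a bounded inverse $R:H\to W$.*

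*Proof.* Complexify and expand $u=\sum_k u_ke^{i\omega kt}$, where $\omega=2\pi/T$. Then $\|u\|_W^2$ is equivalent to $\sum_k(k^2\|u_k\|_{L^2}^2+\|u_k\|_D^2)$. On the mode $k=0$ our operator is the isomorphism $A-\sigma P$. On a mode $k\ne0$ it is $i\omega k+A$. By self-adjointness, this maps $D$ onto $L^2$ and satisfies
$$\|(i\omega k+A)u_k\|_{L^2}^2=\omega^2k^2\|u_k\|_{L^2}^2+\|Au_k\|_{L^2}^2.$$
Parseval's identity gives a bounded inverse. It commutes with complex conjugation, so it preserves real functions. ∎

## 3. Existence

Let $F(u)(t,x)=f(t,x,u(t,x))$.

**Lemma 4.** *The map $F:W\to H$ is continuous and sends bounded sets to relatively compact sets. Moreover, $\|F(u)\|_H=o(\|u\|_W)$ as $\|u\|_W\to\infty$.*

*Proof.* For $\varepsilon>0$, the set $\{L>\varepsilon\}$ has finite measure. Use the first bound of (F1) on this set and the second off it:
$$|f(t,x,u)|\le M_\varepsilon(x)+\varepsilon|u|,\qquad M_\varepsilon:=M+B\,\mathbf 1_{\{L>\varepsilon\}}\in L^2. \tag{4}$$
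So $\|F(u)\|_H\le\|M_\varepsilon\|_H+\varepsilon\|u\|_H$, which proves the last claim.

Let $(u_n)$ be bounded in $W$, and hence in $H^1(Q)$. By Rellich's theorem on bounded cylinders, a subsequence converges almost everywhere to some $u$, and $u\in H$ by Fatou's lemma. Along this subsequence, $d_n=|F(u_n)-F(u)|\to0$ almost everywhere. By (4),
$$d_n\le\min(d_n,2M_\varepsilon)+\varepsilon(|u_n|+|u|).$$
The first term tends to $0$ in $H$ by dominated convergence. The second has norm at most $C\varepsilon$, and $\varepsilon$ is arbitrary. Hence $F(u_n)\to F(u)$ in $H$, which proves compactness. The same argument, applied to each subsequence of a convergent sequence, proves continuity. ∎

**Proof of part (a).** Define $\Phi:W\to W$ by
$$\Phi(u)=\Pi u+RF(u).$$
This map is continuous and compact by Lemmas 3 and 4, since $\Pi$ has finite rank. Applying $\mathcal L-\sigma\Pi$ shows that $u=\lambda\Phi(u)$ is equivalent to
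$$\mathcal Lu=\lambda F(u)+(1-\lambda)\sigma\Pi u. \tag{5}$$
For $\lambda=1$ this is (1). By Schaefer's theorem, it suffices to exclude a sequence $u_n=\lambda_n\Phi(u_n)$ with $0<\lambda_n\le1$ and $r_n=\|u_n\|_W\to\infty$.

Given such a sequence, put $v_n=u_n/r_n$. By Lemma 4,
$$v_n-\lambda_n\Pi v_n=\lambda_n r_n^{-1}RF(u_n)\to0\quad\text{in }W.$$
The sequence $\lambda_n\Pi v_n$ is bounded in the finite-dimensional space $\mathcal N$. So, along a subsequence, $v_n\to\phi\in\mathcal N$ in $W$ and almost everywhere, with $\|\phi\|_W=1$.

Pair (5) with $\sigma\phi$ and use (3):
$$0=\lambda_n(\sigma F(u_n),\phi)+(1-\lambda_n)\,r_n\,(v_n,\phi).$$
Since $(v_n,\phi)\to\|\phi\|_H^2>0$, we get $(\sigma F(u_n),\phi)\le0$ for large $n$.

On the other hand, $u_n=r_nv_n$ tends to $+\infty$ almost everywhere on $\{\phi>0\}$, and to $-\infty$ almost everywhere on $\{\phi<0\}$. Also $\sigma F(u_n)\phi\ge-B|\phi|$, and $\phi\in L^1(Q)$ by Lemma 2. Fatou's lemma gives
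$$\liminf_{n\to\infty}\,(\sigma F(u_n),\phi)\ge J(\phi)>0,$$
a contradiction. ∎

## 4. Regularity

**Proof of part (b).** Let $u\in W$ solve (1), and put $g(t)=f(t,\cdot,u(t))$. We have $u\in H^1(\mathbb T;L^2)\subset C^{1/2}(\mathbb T;L^2)$, and $g(t)\in L^2$ for every $t$ by (4).

Let $0<h=|t-s|\le1$, $k\ge1$ and $\beta=\min(\theta,1/2)$. By Chebyshev's inequality, $E=\{K+L>k\}$ has measure at most $Ck^{-q}\le C/k$. Use $|f|\le B$ on $E$ and (F2) off $E$:
$$\begin{aligned}\|g(t)-g(s)\|_{L^2}&\le 2B|E|^{1/2}+\big(\|\tilde K\|_{L^2}+k\|u(t)\|_{L^2}\big)h^\theta+k\|u(t)-u(s)\|_{L^2}\\&\le C\big(k^{-1/2}+kh^\beta\big).\end{aligned}$$
The choice $k=h^{-2\beta/3}$ gives $g\in C^\gamma(\mathbb T;L^2)$ with $\gamma=\beta/3$.

What remains is the standard linear argument for Hölder forcing (compare [6, Section 3.2]). Choose $c$ with $\Lambda:=A+c\ge1$. Then $u'+\Lambda u=G$, where $G:=g+cu\in C^\gamma(\mathbb T;L^2)$. Comparing Fourier coefficients gives
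$$u(t)=\int_0^\infty e^{-s\Lambda}G(t-s)\,ds=\Lambda^{-1}G(t)+\int_0^\infty e^{-s\Lambda}\big(G(t-s)-G(t)\big)\,ds.$$
By the spectral theorem, $\|\Lambda e^{-s\Lambda}\|\le s^{-1}e^{-s/2}$. So, for $s>0$, the last integrand is continuous with values in $D$, and its $D$-norm is at most $Cs^{\gamma-1}e^{-s/2}$. Dominated convergence gives $u\in C(\mathbb T;D)$. Then $u'=g-Au\in C(\mathbb T;L^2)$. ∎

The last assertion of the Theorem is part of Lemma 1, so the proof is complete.

## 5. The two conventions in the original statement

This section is not used in the proof. It shows that our reading of [4, Theorem 1.1] loses nothing.

**The bound on $f(t,x,0)$.** In [4] this is printed as $f(t,x,0)\le M(x)$. A two-sided bound is necessary for the conclusion. Indeed, suppose that $|f|\le B$, that (F2) holds, and that $u\in C(\mathbb T;D)\cap C^1(\mathbb T;L^2)$ solves (1). Then $g_0=f(0,\cdot,u(0))\in L^2$, and for $0\le t\le T$,
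$$|f(t,\cdot,0)|\le T^\theta\tilde K+|g_0|+2B\,\mathbf 1_{\{L>1\}}+|u(0)|\in L^2.$$

**The case $N=1$, $1\le p<2$.** This is the only case in which $p\ge N$ does not imply $p\ge2$. The Theorem covers it, but the identity $D=H^2$ used in [4] can fail, and so can the existence of an $H^2$-valued solution.

To see this, take an odd function $\phi$ that is smooth and positive on $(0,\infty)$, equals $x+x^{5/2}$ for small $x>0$, and equals $e^{-x}$ for large $x$. Put $V=-\phi''/\phi$ and $V_\infty=1$. Then $V_0=V+1$ has compact support, is smooth away from $0$, and is asymptotic to $-\frac{15}4|x|^{-1/2}$ at $0$. So (V) holds for all $1\le p<2$. Every element of $\mathcal N$ is a multiple of $e^{-x}$ for large $x$, so $\mathcal N=\mathbb R\phi$ by uniqueness for linear ordinary differential equations.

Choose $0\le\eta\in C_c(0,\infty)$ with $\int\eta\phi=1$, and let
$$f(t,x,u)=\eta(-x)\tanh u+\tfrac12\eta(x).$$
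Then (F1) and (F2) hold. So does (LL) with $\sigma=1$, since $J(\pm\phi)=T(1\pm\frac12)$.

Suppose $u\in C(\mathbb T;H^2)\cap C^1(\mathbb T;L^2)$ solves (1). Then $Vu(t)\in L^2$, which forces $u(t,0)=0$ for all $t$. Multiply (1) by $\phi$ and integrate by parts over $\mathbb T\times(0,\infty)$. All boundary terms vanish, leaving $0=T/2$, a contradiction. Thus $D$ cannot be replaced by $H^2$ in this case.
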